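# Tight Bounds for Mixed Packing–Covering LPs under Restricting Updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Kiss and Saranurak maintain a $(1+\epsilon)$-approximate solution of a pure packing or covering LP of size $N$, under $t$ partially dynamic updates, in total time $\tilde O(N/\epsilon^3+t/\epsilon)$. They ask whether mixed packing–covering LPs can be handled when the feasible region shrinks. We answer this question. For mixed LPs, under either direction of updates, we deterministically solve the feasibility problem in time $\tilde O(N/\epsilon^2)+O(t)$ and the optimization problem in time $\tilde O(N/\epsilon^3)+O(t)$. We also prove unconditionally that both exponents of $\epsilon$ are optimal for maintaining an explicit solution in a shrinking region. The cubic lower bound already holds for pure packing and for pure covering.

## 1. Introduction

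### 1.1 Setting

A *mixed packing–covering LP* minimizes or maximizes $c^\top x$ over
$$\mathcal K=\{x\in\mathbb R^n_{\ge0}: Px\le a,\ Cx\ge b\},$$
where $P,C\ge0$ and $a,b,c>0$. A *pure covering* LP minimizes and has no $P$. A *pure packing* LP maximizes and has no $C$. To exclude the optimal values $0$ and $\infty$, we assume that there is a covering row when minimizing, and that every column of $P$ is nonzero when maximizing.

A *restricting* update does one of the following:

- it increases an entry of $P$ or $b$, or decreases an entry of $C$ or $a$;
- it worsens an entry of $c$ (up when minimizing, down when maximizing);
- it appends a constraint.

A *relaxing* update changes one entry in the opposite direction. A sequence of $t$ updates is *partially dynamic* if all are restricting or all are relaxing.

After a common scaling, all nonzero data lie at all times in $[1,W]$, for a known $W\ge2$. Let $N$ count the rows, the columns, and the matrix positions that are ever nonzero. Put $L=\log(NW/\epsilon)$, where $0<\epsilon\le1$. The notations $\tilde O$ and $\tilde\Omega$ hide powers of $L$. Real arithmetic has unit cost, as in [BKS]. We include rounding to an integer or to a power of two among the unit-cost operations.

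We consider two problems. In both, the algorithm may instead report that $\mathcal K=\emptyset$ whenever this is true.

**Feasibility.** Maintain an *$\epsilon$-feasible* point, meaning $x\ge0$ with $Cx\ge b$ and $Px\le(1+\epsilon)a$.

**Optimization.** When minimizing, maintain an $\epsilon$-feasible $x$ with $c^\top x\le(1+\epsilon)\mathrm{OPT}$. When maximizing, maintain $x\ge0$ with $Px\le a$, $Cx\ge b/(1+\epsilon)$ and $c^\top x\ge \mathrm{OPT}/(1+\epsilon)$. The condition on the objective is void if $\mathcal K=\emptyset$.

For pure LPs, this is exactly the notion of $\epsilon$-approximation in [BKS].

### 1.2 Previous results

Bhattacharya, Kiss and Saranurak [BKS, Theorem 1.1] solve the optimization problem for pure LPs in total time $\tilde O(N/\epsilon^3+t/\epsilon)$. Their explicit bounds are $O(N\epsilon^{-3}L^p+t\epsilon^{-1}L)$, with $p=3$ or $p=5$ depending on the direction of the updates. They also solve mixed feasibility under *relaxing* updates, in time $O(N\epsilon^{-2}L^2+t)$. They leave mixed LPs under *restricting* updates as an open problem.

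Bhattacharya, Buchbinder, Levin and Saranurak [BBLS] resolved the version of that problem which charges for $\ell_1$ movement rather than time. To my knowledge the running-time question has remained open. The available method was to re-solve after each update, for example with Young's static $O(N\epsilon^{-2}\log N)$ algorithm [Y].

Pure LPs can be solved statically in time $\tilde O(N/\epsilon)$, with randomization [AO, WRM] and recently also deterministically [DK]. It is therefore natural to ask whether the dynamic $\epsilon^{-3}$ can be reduced.

### 1.3 New results

**Theorem 1 (optimization).** The optimization problem for mixed packing–covering LPs under $t$ partially dynamic updates can be solved deterministically in total time
$$O(N\epsilon^{-3}L^2+t).$$

**Theorem 2 (feasibility).** The feasibility problem for mixed packing–covering LPs under $t$ partially dynamic updates can be solved deterministically in total time
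$$O(N\epsilon^{-2}L+t).$$

Both algorithms store the solution explicitly. Theorem 1 extends the main theorem of [BKS] from pure to mixed LPs. Even for pure LPs, it saves logarithmic factors and reduces the coefficient of $t$ to a constant.

Theorem 2 resolves the open problem. When $W/\epsilon\le\mathrm{poly}(N)$, the whole update sequence costs $O(t)$ plus the bound for a single static solve quoted above.

The remaining powers of $1/\epsilon$ are necessary.

**Theorem 3 (lower bounds).** Let $\epsilon$ be sufficiently small and $N_0\ge\epsilon^{-8}$. For each problem below there is an instance with $N=\Theta(N_0)$, with $\Theta(N)$ variables and with $W=O(N)$, together with an oblivious random sequence of at most $N$ restricting updates to right-hand sides, such that the following holds. For every algorithm that is correct at each time with probability at least $0.9$, the expected number of times a coordinate of its solution decreases is

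1. $\Omega\big(N\epsilon^{-3}/\log^8(1/\epsilon)\big)$ for pure covering optimization, and likewise for pure packing optimization;
2. $\Omega\big(N\epsilon^{-2}/\log^6(1/\epsilon)\big)$ for mixed feasibility.

Thus Theorems 1 and 2 are optimal, up to logarithmic factors, for explicit solutions under restricting updates. Theorem 3 makes no claim about relaxing updates, or about algorithms that maintain only the optimal value.

Raising a right-hand side is the same as revealing a stronger constraint. So Theorem 3 also shows that the $\tilde O(n/\epsilon^3)$ recourse bound for online covering in [BKS, Theorem 1.3] is optimal up to logarithmic factors.

### 1.4 Ideas and credit

The analyses in [BKS] rely on weights that move in only one direction. With mixed constraints, variables must move both up and down, and each change of $x_j$ costs the length of column $j$.

We use a logarithmic potential in which each variable is weighted by the length of its column. Repairing a violated row raises this potential by $\Omega(\epsilon)$ times the total weighted relative movement of the variables, whatever the signs. That movement, divided by $\epsilon$, bounds the work.

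The update rule is a row-action method for Burg's "$\log x$" entropy, in the spirit of Censor and Lent [CL]. The counters are inspired by distributed counting [CMY] and by lazy weight updates [Y, CQ].

The lower bound starts from randomly signed orthogonal constraints, a device used to force large movement in convex body chasing [BKLLS, BBLS]. We add a gadget that turns $\ell_1$ movement into many coordinate changes, and we repeat the game $\tilde\Omega(1/\epsilon)$ times.

## 2. A dynamic algorithm for arbitrary linear inequalities

Write $A_i$ for row $i$ of $A$, and $|A|$ for the entrywise absolute value.

**Theorem 4.** Let $0<\eta\le1/2$ and $R\ge1$. Let $A$ be a real matrix undergoing $t$ updates, each of which increases one entry or appends a row. Suppose that its nonzero entries always have absolute value in $[1,U]$, and define $N$ as above. There is a deterministic algorithm that, after preprocessing and after each update, either

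- **(a)** stores a vector $x>0$ with $Ax\le\eta|A|x$, or
- **(b)** halts for good and outputs $y\ge0$ with $A^\top y\ge-\mathbf 1$ and $\max_j(A^\top y)_j\ge R$.

Its total time is $O(t+N\log U+N\eta^{-2}\log(NR))$. This bound remains valid if each change of $x_j$ is charged the number of nonzeros in column $j$.

### 2.1 The algorithm

Put $\delta=\eta/8$. Let $d_j$ be the number of positions of column $j$ that have been nonzero so far. Let $w_j$ be the least power of two that is at least $\max(1,d_j)$. Then $\|w\|_1\le2N$.

The algorithm stores the following quantities.

- For each row, a multiplier $y_i$, initially $0$.
- For each column, an offset $o_j$ and a counter $\nu_j$, both initially $0$.
- The vector $x$, initially $\mathbf 1$.

Define, without storing it,
$$u=w+A^\top y-o.$$
Any one coordinate $u_j$ can be computed in time $O(w_j)$.

The *period* of a nonzero entry is the unique number $\tau_{ij}\in\{2^k:k\in\mathbb Z\}$ with
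$$\delta/2<|A_{ij}|\,x_j\,\tau_{ij}\le\delta. \tag{1}$$
Row $i$ is *violated* if $A_ix>\eta|A_i|x$. There are three operations.

**Refresh$(j)$.** Compute $u_j$. Set $x_j\leftarrow w_j/u_j$ and $\nu_j\leftarrow0$. If $u_j\ge(R+1)\|w\|_1$, halt and output $y/\|w\|_1$.

**Step$(i)$**, for a violated row $i$:

1. Raise $y_i$ to the next strictly larger integer multiple of the smallest period in row $i$.
2. Each entry $(i,j)$ for which $y_i$ is now an integer multiple of $\tau_{ij}$ *ticks*. For each tick, increment $\nu_j$.
3. Refresh every column whose counter has reached $2w_j$.

**Change$(i,j,\Delta)$.** Add $\Delta$ to $A_{ij}$ and add $\Delta y_i$ to $o_j$. Increment $\nu_j$, and update $d_j$ and $w_j$. If $w_j$ has doubled or $\nu_j=2w_j$, call Refresh$(j)$.

An entry update is one call to Change. An appended row starts as a zero row with $y_i=0$ and is filled in by calls to Change. In total there are at most $t+N$ such calls.

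After initialization and after each complete update, the algorithm performs steps on arbitrary violated rows until none remains or it halts.

We record two facts.

- Every call to Change has $\Delta y_i\ge0$, so $o\ge0$. The call leaves $u$ unchanged, except through a doubling of $w_j$.
- Periods are powers of two, so a step never jumps over a multiple of any period in its row.

### 2.2 Analysis

An *epoch* of column $j$ begins at initialization or at a refresh of $j$. It ends at the next refresh, or at the doubling of $w_j$ that triggers that refresh. Both $x_j$ and $w_j$ are constant during an epoch.

An *event* of position $(i,j)$ is a tick or a call to Change at that position. An epoch contains at most $2w_j$ events.

When a step raises $y_i$ by $\alpha$, position $(i,j)$ receives *load* $\alpha|A_{ij}|x_j$. This is exactly the absolute change in $u_jx_j$. Let $\Lambda$ be the total load of all positions. The next three lemmas hold for every finite prefix of the execution.

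**Lemma 5.** Throughout every epoch of column $j$, including intermediate values of $y_i$ within a step,
$$|u_jx_j/w_j-1|\le3\delta.$$
In particular, $u>0$ and $x>0$ at all times.

*Proof.* By induction, the epoch starts with $u_j>0$ and $u_jx_j=w_j$. At most $w_j$ positions of the column receive load during the epoch. Cut the history of each such position at its events. This gives at most $w_j+2w_j$ pieces in total.

Within a piece the entry is fixed. If it is nonzero, its period is also fixed, and $y_i$ passes no multiple of that period in the interior of the piece. Hence $y_i$ grows by at most $\tau_{ij}$. By (1), the load of the piece is at most $\delta$.

So $u_jx_j$ moves by at most $3\delta w_j$ during the epoch. A doubling of $w_j$ only increases $u_j$, so the next epoch also starts with $u_j>0$. ∎

**Lemma 6.** $\Lambda=O(N\eta^{-1}\log(NR))$.

*Proof.* Consider the potential
$$\Phi=\sum_j w_j\ln(u_j/w_j),$$
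which is initially $0$. Outside steps, it changes only when some pair $(w_j,u_j)$ becomes $(2w_j,u_j+w_j)$. This does not decrease $\Phi$, because
$$\Big(\frac{u_j+w_j}{2w_j}\Big)^2\ge \frac{u_j}{w_j}.$$

Since $\delta\le1/16$, Lemma 5 gives $|w_j/u_j-x_j|\le4\delta x_j$. Therefore, throughout a step on a violated row $i$,
$$\frac{d\Phi}{dy_i}=\sum_jA_{ij}\frac{w_j}{u_j}\ \ge\ A_ix-4\delta|A_i|x\ \ge\ \frac\eta2|A_i|x=\frac\eta2\,\frac{d\Lambda}{dy_i}.$$
Thus $\Lambda\le2\Phi/\eta$.

Now consider the moment just after a multiplier has been raised. No earlier refresh has halted, so $1/x_j\le(R+1)\|w\|_1$ for every $j$. By Lemma 5, $u_j/w_j\le2/x_j\le4N(R+1)$. Hence $\Phi\le2N\ln(4N(R+1))$. ∎

**Lemma 7.** The sum of $w_j$ over all epochs of all columns is $O(t+N+\Lambda/\delta)$.

*Proof.* Call a tick *full* if the previous event of the same position in the same epoch is also a tick. Between those two ticks, $y_i$ grows by exactly one period. By (1), the position receives load greater than $\delta/2$. So there are at most $2\Lambda/\delta$ full ticks.

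Consider an epoch with $2w_j$ events, of which $f$ are full ticks and $e$ are calls to Change. A tick that is not full either is the first event of its position in the epoch, or follows a Change. Hence $2w_j\le f+w_j+2e$, that is, $w_j\le f+2e$. These epochs contribute at most $2\Lambda/\delta+2(t+N)$ in total.

Every other epoch ends in a doubling or is the last epoch of its column. By a geometric sum, these contribute $O(N)$. ∎

*Proof of Theorem 4.* If no row is violated, (a) holds. If the algorithm halts, then $A^\top y=u-w+o\ge u-w$. Together with $u>0$ and the halting condition, this gives (b) for the output $y/\|w\|_1$.

It remains to bound the time. We maintain $A_ix$ and $|A_i|x$ for each row, a list of the violated rows, and $\|w\|_1$. In each row we group the nonzero entries into buckets by period. The nonempty buckets are kept in a sorted doubly linked list.

The entries that tick in a step fill a nonempty prefix of this list. So a step costs $O(1)$ per tick, apart from its refreshes. A refresh costs $O(w_j)$ and a Change costs $O(1)$, apart from locating new buckets. By Lemmas 6 and 7, these costs total $O(t+N\eta^{-2}\log(NR))$. This also proves termination and the last sentence of the theorem.

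If a period changes by a factor $2^{\pm k}$, we can locate the new bucket by walking $O(1+k)$ cells along the list. There are three cases.

- A refresh without doubling changes $x_j$ by a factor between $1/2$ and $2$. Each walk then takes $O(1)$ time.
- While an entry keeps its sign, its absolute value changes monotonically within $[1,U]$. The walks caused by such changes cost $O(t+N\log U)$ in total.
- The remaining placements come from initialization, from an entry becoming nonzero or changing sign, and from refreshes after a doubling. There are $O(N)$ of them. Each is done in $O(\log N)$ time by searching a red–black tree kept over the list.

Insertion or deletion at a known position of a red–black tree takes $O(1)$ amortized time [CLRS, Problem 17-4]. So the trees add only constant overhead in the first two cases. ∎

Theorem 4 applies to any system of linear inequalities, with the componentwise relative error of Oettli and Prager [OP].

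**Corollary 8.** Let $0<\eta\le1/2$ and $V\ge1$. Let $Bx\le h$ be a system in $n$ variables whose nonzero data have absolute values in $[1,U]$. Suppose that updates raise entries of $B$, lower entries of $h$, or append rows. In total time $O(t+N\log U+N\eta^{-2}\log(NV))$ one can explicitly maintain $x>0$ with
$$Bx-h\le\eta(|B|x+|h|),$$
until correctly reporting that the system has no solution in $[1/V,V]^n$.

*Proof.* Apply Theorem 4 with $R=(n+2)V^2$ and variables $(x,x_0)$. Use the rows $B_ix-h_ix_0$, together with $n$ copies of the row $-x_0$. Publish $x/x_0$. A change of $x_0$ requires rewriting $n$ coordinates, which is paid for because its column has at least $n$ nonzeros.

Suppose that the algorithm halts with output $y$ while some solution $\hat x\in[1/V,V]^n$ exists. Then $v=(\hat x,1)$ satisfies $Av\le0$. Hence
$$0\ge (A^\top y)^\top v\ge R/V-(n+1)V>0,$$
a contradiction. ∎

## 3. Proofs of the upper bounds

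If $\mathcal K\ne\emptyset$, then $\mathcal K$ contains a point of $[0,W]^n$. Indeed, truncating a coordinate at $W$ preserves feasibility, since $x_j=W$ alone satisfies every covering row in which $x_j$ appears.

### 3.1 Proof of Theorem 2

Put $\eta=\epsilon/12$ and $\kappa=(1+\eta)/(1-\eta)$. Then
$$4\ln\kappa\le \frac{8\eta}{1-\eta^2}\le\epsilon\ln2\le\ln(1+\epsilon),$$
so $\kappa^4\le1+\epsilon\le2$. For $\alpha,\beta\ge0$, the inequality $\alpha-\beta\le\eta(\alpha+\beta)$ is equivalent to $\alpha\le\kappa\beta$.

**Restricting updates.** Apply Corollary 8, with $V=nW/\eta$, to the system
$$Px\le\kappa a,\qquad -Cx\le-b.$$
Restricting updates have the required direction. The maintained point satisfies $Px\le\kappa^2a$ and $\kappa Cx\ge b$. Therefore $\kappa x$ is $\epsilon$-feasible.

Suppose that $\mathcal K\neq\emptyset$, and take $x^*\in\mathcal K\cap[0,W]^n$. The point $\hat x=x^*+\mathbf 1/V$ lies in $[1/V,V]^n$. It satisfies $C\hat x\ge b$ and $P\hat x\le a+\eta\mathbf 1\le\kappa a$. So the algorithm stops only if $\mathcal K=\emptyset$, and $\mathcal K$ then stays empty.

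**Relaxing updates.** Add the packing row $\mathbf 1^\top x\le nW$ to $(P,a)$. This does not affect whether $\mathcal K$ is empty.

We apply Theorem 4, with $R=4nW^2/\eta$, to a Farkas system. It has a variable $p_i$ for each packing row and a variable $q_i$ for each covering row. Its $n+1$ rows are
$$(C^\top q-P^\top p)_j\quad(j=1,\dots,n),\qquad \kappa^3a^\top p-b^\top q .$$
Each relaxing update increases one entry of this matrix.

In case (a), we have $p,q>0$ with $C^\top q\le\kappa P^\top p$ and $\kappa^2a^\top p\le b^\top q$. Any $x\in\mathcal K$ would give
$$\kappa^2a^\top p\le b^\top q\le x^\top C^\top q\le\kappa\, x^\top P^\top p\le\kappa\, a^\top p.$$
This is impossible because $a^\top p>0$. So we correctly report that $\mathcal K=\emptyset$.

In case (b), write the output as $(\xi,\lambda)\in\mathbb R^n_{\ge0}\times\mathbb R_{\ge0}$. Then
$$\lambda\kappa^3a-P\xi\ge-\mathbf 1,\qquad C\xi-\lambda b\ge-\mathbf 1, \tag{2}$$
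and some coordinate on the left of (2) is at least $R$.

The added row gives $\|\xi\|_1\le2nW\lambda+1$. Hence every coordinate on the left of (2) is at most $2nW^2(\lambda+1)$. It follows that $\lambda\ge1/\eta$.

Since $a,b\ge\mathbf 1$, (2) shows that $x=\xi/(\lambda-1)$ satisfies
$$Cx\ge b,\qquad Px\le\kappa^3\,\frac{\lambda+1}{\lambda-1}\,a\le\kappa^4a.$$
This point is $\epsilon$-feasible, and it remains so under further relaxing updates.

In both directions the total time is $O(t+N\epsilon^{-2}L)$. ∎

### 3.2 Proof of Theorem 1

If $\mathcal K\ne\emptyset$, then $1/W\le\mathrm{OPT}\le nW^2$. The upper bound follows from truncation when minimizing, and from $\mathcal K\subseteq[0,W]^n$ when maximizing. For the lower bound, a covering row forces $\|x\|_1\ge1/W$. If there is no covering row, we are maximizing and $(1/W,0,\dots,0)$ is feasible.

Put $\epsilon'=\epsilon/3$. Take the numbers $(1+\epsilon')^i/W$ for $i=0,1,\dots$, up to the first one that is at least $nW^2$. List them as $\mu_0,\dots,\mu_K$, in increasing order when minimizing and in decreasing order when maximizing. Then $K=O(L/\epsilon)$.

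Let $\mathcal K_k$ be $\mathcal K$ with the extra row $c^\top x\le\mu_k$ when minimizing, or $c^\top x\ge\mu_k$ when maximizing. After multiplying this row by $W$, we have a mixed system with data in $[1,2nW^3]$. Its updates have the same direction as those of the LP. Moreover, $\mathcal K_K=\emptyset$ if and only if $\mathcal K=\emptyset$.

Suppose that $x$ is $\epsilon'$-feasible for $\mathcal K_k$, and that either $k=0$ or $\mathcal K_{k-1}=\emptyset$. Since $(1+\epsilon')^2\le1+\epsilon$, a valid answer is $x$ when minimizing, and $x/(1+\epsilon')$ when maximizing. We maintain such an $x$ by running one instance of Theorem 2 at a time, with accuracy $\epsilon'$.

- **Restricting updates.** Start with $\mathcal K_0$, and publish the answer given by the running instance. When it reports $\mathcal K_k=\emptyset$, start a new instance on the current $\mathcal K_{k+1}$. If $k=K$, report infeasibility from then on.
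- **Relaxing updates.** Start with $\mathcal K_K$, and report infeasibility as long as this instance does. When the instance for $\mathcal K_k$ returns a point, publish the corresponding answer and start a new instance on the current $\mathcal K_{k-1}$. If $k=0$, keep the answer forever.

At most $K+1$ instances are created, and each update is passed to at most one of them. The total time is $O(t+KN\epsilon^{-2}L)=O(t+N\epsilon^{-3}L^2)$. ∎

## 4. Proof of the lower bounds

Let $\ell$ be the largest integer for which
$$d=2^\ell\quad\text{and}\quad\gamma=(2d\ell)^{-1/2}\qquad\text{satisfy}\qquad\gamma\ge3200\,\epsilon\ell^2 .$$
Then $\ell=\Theta(\log(1/\epsilon))$, $\gamma=\Theta(\epsilon\ell^2)$ and $d=\Theta(\epsilon^{-2}\ell^{-5})$. Also $d\le\epsilon^{-2}$.

### 4.1 Test vectors

We first construct linear tests that detect any $\ell_1$ movement, whether it is sparse or spread out.

**Lemma 9.** For large $\ell$ there is a multiset $G$ of $d^3$ vectors in $\mathbb R^d$ with the following properties.

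1. Every $g\in G$ has $\|g\|_1=1$, and its nonzero entries have absolute value at least $1/d$. The average of $|g|$ over $G$ is $\mathbf 1/d$.
2. For every $v\in\mathbb R^d$, at least a $1/(10\ell)$ fraction of $G$ satisfies $|g\cdot v|\ge\|v\|_1/(4\ell d)$.

*Proof.* Draw $k$ uniformly from $\{1,2,4,\dots,d\}$. Let $g$ have independent uniform entries $\pm1/k$ on a uniformly random set of $k$ coordinates, and zeros elsewhere.

Fix $v\neq0$. Since $\sum_{r\le d}1/r\le\ell$, there is an $r$ such that at least $r$ coordinates satisfy $|v_j|\ge\|v\|_1/(r\ell)$. With probability $1/(\ell+1)$ we have $d/r\le k<2d/r$. Given this, the support of $g$ contains such a coordinate $j$ with probability at least $1-1/e$. In that case $|g_jv_j|\ge\|v\|_1/(2\ell d)$. At least one of the two signs of $g_j$ gives $|g\cdot v|\ge|g_jv_j|$. Therefore
$$\Pr\Big[\,|g\cdot v|\ge\frac{\|v\|_1}{2\ell d}\Big]\ge\frac1{4(\ell+1)}\ge\frac1{5\ell}. \tag{3}$$

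Take $d^2$ independent samples. By Chernoff's bound, the event in (3) holds for at least a $1/(10\ell)$ fraction of them, except with probability $e^{-d^2/(40\ell)}$. There are only $e^{O(d\ell)}$ integer vectors of $\ell_1$ norm at most $10\ell d$. So some choice of samples works for all of these vectors.

Now take any $v\neq0$, scaled so that $\|v\|_1=10\ell d$. Round it towards zero to an integer vector $v'$. Then $\|v'\|_1\ge8\ell d$, so at least a $1/(10\ell)$ fraction of the samples have $|g\cdot v'|\ge4$. These samples satisfy $|g\cdot v|\ge3\ge\|v\|_1/(4\ell d)$.

Finally, let $G$ consist of all $d$ cyclic shifts of all the samples. This preserves property 2 and gives property 1. ∎

### 4.2 The instance

We treat both pure problems together. For covering, put $\theta=1$, read $\succeq$ as $\ge$, and minimize. For packing, put $\theta=-1$, read $\succeq$ as $\le$, and maximize.

There are three layers of nodes:

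- *sources* $1,\dots,d$;
- one *hub* for each $g\in G$;
- $M=\lceil N_0/d^3\rceil\ge d$ *leaves* attached to each hub.

Each node $v$ has two variables $p_v,q_v\ge0$. There is one more variable $z\ge0$. The objective is $z$ plus the sum, over the three layers, of the average of $p_v+q_v$ in that layer.

For $g\in\mathbb R^d$, define the following nonnegative linear form in the source variables:
$$F(g)=\sum_{j:g_j>0}g_jp_j+\sum_{j:g_j<0}|g_j|q_j .$$
Let $H_1,\dots,H_d\in\{\pm1\}^d$ be the pairwise orthogonal rows of a Hadamard matrix. Put $\zeta_r=1+2\theta r\gamma$. The constraints are
$$\begin{aligned}
&p_v+q_v\succeq1 &&\text{for every node }v,\\
&q_h+F(g)\succeq1,\quad p_h+F(-g)\succeq1&&\text{for every hub }h\text{ with vector }g,\\
&q_v+p_h\succeq1,\quad p_v+q_h\succeq1&&\text{for every leaf }v\text{ with hub }h,\\
&z\succeq\zeta_r,\\
&2F(\sigma H_k/d)+z\succeq1+\zeta_{\rho(k,\sigma)}+\theta\gamma&&\text{for }1\le k\le d,\ \sigma=\pm1 .
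\end{aligned}$$
Initially the integers $r$ and $\rho(k,\sigma)$ are all $0$.

The updates come in $S=\lfloor1/(4\gamma)\rfloor$ *stages*. A stage first increments $r$ and then runs $d$ *rounds*. In round $k$ we draw a fresh uniform sign $\sigma_k$ and set $\rho(k,\sigma_k)\leftarrow r$.

Each of these $S(d+1)\le N$ updates restricts one right-hand side. We always have $\zeta_r\in[1/2,3/2]$. Since $M\ge d$, the size and the number of variables are both $\Theta(Md^3)=\Theta(N_0)$. All nonzero data lie in $[1/(Md^3),3]$, so $W=O(N)$ after scaling.

### 4.3 A change of variables

Put
$$\xi_v=p_v-q_v,\qquad s_v=\theta(p_v+q_v-1),\qquad s_z=\theta(z-\zeta_r).$$
Let $\xi,s\in\mathbb R^d$ collect the values at the sources. Let $\bar s_1,\bar s_2,\bar s_3$ be the averages of $s_v$ over the sources, the hubs and the leaves. For $\|g\|_1=1$ we have
$$2F(g)=1+\theta\,|g|\cdot s+g\cdot\xi.$$

The constraints are therefore equivalent to $s_v\ge0$, $s_z\ge0$, and
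$$|\xi_h-g\cdot\xi|\le s_h+|g|\cdot s,\qquad|\xi_v-\xi_h|\le s_v+s_h, \tag{4}$$
$$\theta\sigma H_k\cdot\xi/d\ \ge\ \gamma-2\gamma\big(r-\rho(k,\sigma)\big)-\bar s_1-s_z. \tag{5}$$
The objective equals $3+\zeta_r+\theta\Gamma$, where
$$\Gamma=s_z+\bar s_1+\bar s_2+\bar s_3\ge0.$$

For a leaf $v$ whose hub $h$ has vector $g$, define its *error* as $e_v=|\xi_v-g\cdot\xi|+s_v$. By (4), $e_v\le2s_v+2s_h+|g|\cdot s$. By property 1 of Lemma 9, every feasible solution satisfies
$$\operatorname*{avg}_{\text{leaves }v}e_v\le2\Gamma. \tag{6}$$

Call a stage *good* if its signs make
$$\xi^*=\theta\gamma\sum_{k=1}^d\sigma_kH_k$$
lie in $[-1,1]^d$. By Hoeffding's inequality and a union bound, a stage fails to be good with probability at most
$$2d\,e^{-1/(2d\gamma^2)}=2(2/e)^\ell\le0.1.$$

**Lemma 10.** Throughout a good stage, from the increment of $r$ onward, $\mathrm{OPT}=3+\zeta_r$. Hence every $\epsilon$-approximate solution has $\Gamma\le5\epsilon$.

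*Proof.* Set all $s_v$ and $s_z$ to zero, and set $\xi=\xi^*$. At the hub with vector $g$ and at all its leaves, set $\xi_v=g\cdot\xi^*$. Every $\xi_v$ lies in $[-1,1]$, so $p_v,q_v=(1\pm\xi_v)/2$ are nonnegative. Clearly (4) holds.

By orthogonality, the left side of (5) equals $\sigma\sigma_k\gamma$. If $\rho(k,\sigma)=r$, then $\sigma=\sigma_k$ and (5) holds with equality. Otherwise the right side of (5) is at most $-\gamma$, so (5) holds again.

This gives a feasible solution with $\Gamma=0$, whatever happened in earlier stages. The last claim follows from $3+\zeta_r\le5$. ∎

### 4.4 Counting the changes

Fix round $k$ of some stage. Use unprimed symbols for the algorithm's solution just before the round, and primed symbols for its solution just after.

The sign $\sigma_k$ is independent of the earlier solution. So $\theta\sigma_kH_k\cdot\xi\le0$ with probability at least $1/2$. With probability at least $0.5-0.1-0.2=0.2$, this inequality holds, the stage is good, and both solutions are correct. Assume that this happens. Then $\Gamma,\Gamma'\le5\epsilon$ by Lemma 10.

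By (5), we have $\theta\sigma_kH_k\cdot\xi'/d\ge\gamma-5\epsilon\ge\gamma/2$. Hence $\|\xi'-\xi\|_1\ge d\gamma/2$. By Lemma 9, at least a $1/(10\ell)$ fraction of the leaves have a hub vector $g$ with
$$|g\cdot(\xi'-\xi)|\ge\gamma/(8\ell). \tag{7}$$

Suppose that neither variable of such a leaf $v$ decreases. Then
$$|\xi'_v-\xi_v|\le(p_v'+q_v')-(p_v+q_v)\le s_v+s_v'.$$
Together with (7) and the triangle inequality, this gives $e_v+e'_v\ge\gamma/(8\ell)$.

By (6), the average of $e_v+e_v'$ is at most $20\epsilon$. By Markov's inequality, the fraction of leaves with $e_v+e'_v\ge\gamma/(8\ell)$ is at most
$$160\,\epsilon\ell/\gamma\le1/(20\ell).$$
So at least a $1/(20\ell)$ fraction of all leaves have a variable that decreases.

Each round therefore causes $\Omega(N/\ell)$ decreases in expectation. There are $Sd=\Theta(\epsilon^{-3}\ell^{-7})$ rounds. This proves part 1 of Theorem 3.

For part 2, take the covering constraints, add the packing constraint "objective $\le3+\zeta_1$", and run only the first stage. If that stage is good, the system stays feasible by Lemma 10. A correct algorithm must then output $\epsilon$-feasible points, and these have $\Gamma\le5\epsilon$. The same count applies, with the convention $\xi=0$ whenever the algorithm outputs no point. There are now $d=\Theta(\epsilon^{-2}\ell^{-5})$ rounds, which proves part 2. ∎
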